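\documentclass[11pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\GT}{G_{\varnothing}^{T}(K)}
\newcommand{\units}{\mathcal{O}_{L,T}^{\times}}
\newcommand{\ab}{\mathrm{ab}}

\title[Presentations of unramified Galois groups from the unit theorem]{Presentations of unramified Galois groups of global fields from the unit theorem}
\author{Claude}
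\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K/Q$ be a $\Gamma$-extension of global fields. Willyard, extending work of Liu, showed that suitable pro-$\cC$ quotients of the unramified, $T$-split Galois group $\GT$ have admissible presentations with $n$ generators and $n+|T|$ families of relators of a prescribed shape. We give a short proof of this theorem whose only arithmetic inputs are class field theory and Dirichlet's unit theorem. The relators are governed by one projective module, and their shape is read off from its character. The proof uses no duality theorem, Euler characteristic formula or probability calculation, and it is the same for number fields and function fields.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The class group of a number field $K$ is generated by a large finite set $S$ of primes, the relations are the divisors of $S$-units, and Dirichlet's theorem counts these relations. This presentation underlies the random matrix model for the Cohen--Lenstra heuristics \cite{EV}. Units also control relations beyond the abelian case: Shafarevich \cite{Sha} bounded the number of relations of the $\ell$-class tower group of $K$ in terms of its number of generators and the unit group of $K$.

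When $K$ is Galois over a global field $Q$ with group $\Gamma$, one asks for presentations that respect the action of $\Gamma$. For $Q=\mathbb{Q}$ or $\mathbb{F}_q(t)$ and totally real $K$, Liu, Wood and Zureick-Brown \cite{LWZB} presented $\ell$-class tower groups as quotients of their free admissible groups $\cF_n$. Liu \cite{Liu} passed from pro-$\ell$ to pro-$\cC$ completions, and Liu and Willyard \cite{LW} treated imaginary extensions. Willyard then allowed any base field. Let $T=\{v_1,\dots,v_{|T|}\}$ be a finite nonempty set of places of $Q$ that includes the archimedean ones, and let $\GT$ be the Galois group of the largest unramified extension of $K$ in which all places above $T$ split completely. The remaining terms are defined in Section~\ref{sec:notation}.

\begin{theorem}[{Willyard \cite[Theorems 1.1 and 3.9]{Wil}}]\label{thm:intro}
Let $K/Q$ be a $\Gamma$-extension of global fields, and choose a decomposition group $\Gamma_v\subset\Gamma$ for each $v\in T$. Let $\cC$ be a set of $\Gamma$-groups whose orders are prime to $|\Cl_T(Q)||\mu(K)||\Gamma|$ and, if $Q$ is a function field, to its characteristic. If $\GT^{\cC}$ is finitely admissibly generated, then for all large $n$ there is an isomorphism of $\Gamma$-groups
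\begin{equation}\label{eq:presentation}
\GT^{\cC}\cong \cF_n^{\cC}\big/[r_i^{-1}\gamma(r_i),\,r_j]_{1\le i\le n+1,\ n+2\le j\le n+|T|,\ \gamma\in\Gamma},
\end{equation}
where $r_1,\dots,r_{n+|T|}\in\cF_n^{\cC}$ and $r_{n+j}$ is fixed by $\Gamma_{v_j}$ for $1\le j\le |T|$.
\end{theorem}

The proof in \cite{Wil} starts from Liu's bounds for $\dim H^2-\dim H^1$ of the unramified Galois group with coefficients in a simple module \cite[\S9]{Liu}. These rest on global duality and Euler characteristic formulas, as does Luo's \'etale approach to bounds of this kind \cite{Luo}. The bounds are adjusted for the finite places in $T$, and are carried over to admissible pro-$\cC$ presentations by an auxiliary covering group and the multiplicity formulas of \cite[\S\S3--5]{Liu}. The relators are then found by computing the probability that random elements generate the kernel. For the class groups of number fields, \cite[Proposition 3.13]{Wil} also gives a direct proof with $S$-units.

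We show that a direct argument with units proves the whole theorem, and we use no result of the papers just mentioned. The group $\cF_n\rtimes\Gamma$ is generated by $n+1$ copies of $\Gamma$. So each finite quotient $G(L/Q)$ of $\GT^{\cC}\rtimes\Gamma$ is a quotient of the free product of these copies, and has a corresponding relation module $R$. Let $P$ be the projective module with one summand for each family of relators in \eqref{eq:presentation}, and let $m_A(X)$ be the largest $m$ for which $X$ maps onto $A^m$, where $A$ is a simple module. If $A^m$ is a quotient of the kernel of $\cF_n^{\cC}\to\GT^{\cC}$, we find a field $L$ with
\begin{equation}\label{eq:plan}
m+m_A(\Cl_T(L))\ \le\ m_A(R)\ \le\ m_A(P)+m_A(\Cl_T(L)).
\end{equation}
The first inequality expresses the maximality of the pro-$\cC$ quotient. The second comes from the fundamental class and the unit theorem. The class group cancels, so $P$ maps onto $A^m$, and the theorem follows by compactness.

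The tools are classical, and several have been combined in similar ways before. The exact sequence behind the second inequality is a form of the Tate sequence \cite{Tat,RW}; see \cite[\S2]{KO} for the unramified case. Iwasawa's proof of Shafarevich's bound for finite towers \cite[I.4.4]{Se1} already uses Tate's theorem to pass from relations to units. Comparing a relation module with a class module, and recognizing projective modules by their characters, is the method used for local Galois groups in \cite{Jan} and \cite[\S7.4]{NSW}. Testing generation on powers of simple modules is standard \cite{Lub,LWZB}, and we share this step and the final use of compactness with \cite{Wil}. Our contribution is the comparison \eqref{eq:plan}, made with the relation module of the free product. It handles the $\Gamma$-action, admissibility, the set $T$ and the class $\cC$ together.

\subsection*{Outline of the paper}
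Section~\ref{sec:notation} fixes notation and states the textbook results that we quote. Section~\ref{sec:presentation} proves the two inequalities in \eqref{eq:plan} and deduces Theorem~\ref{thm:main}, a slightly stronger form of Theorem~\ref{thm:intro}.

\section{Notation}\label{sec:notation}

A $\Gamma$-group is a profinite group with a continuous action of the finite group $\Gamma$. In a profinite group, subgroups are closed and generation is topological. Square brackets denote the normal $\Gamma$-stable subgroup generated by their contents. A $\Gamma$-group is \emph{pro-$\cC$} if its finite $\Gamma$-quotients lie in the closure of $\cC$ under $\Gamma$-subgroups, $\Gamma$-quotients and direct products. We write $H^{\cC}$ for the largest pro-$\cC$ quotient of $H$. All groups in $\cC$ have order prime to $|\Gamma|$.

Let $F_n$ be the free pro-prime-to-$|\Gamma|$ group on the symbols $\gamma(x_i)$, for $\gamma\in\Gamma$ and $1\le i\le n$, with the evident action of $\Gamma$. The \emph{free admissible group} $\cF_n$ is the subgroup generated by the elements $x_i^{-1}\gamma(x_i)$; it is $\Gamma$-stable. A $\Gamma$-group $H$ of order prime to $|\Gamma|$ is \emph{finitely admissibly generated} if there are $h_1,\dots,h_d\in H$ such that the elements $h_i^{-1}\gamma(h_i)$ generate $H$. In that case, sending $x_i$ to $h_i$ for $i\le d$ and to $1$ for $i>d$ gives a $\Gamma$-equivariant surjection $\cF_n\to H$ for every $n\ge d$.

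We write $G(L/Q)$ for a Galois group and $\mu(L)$ for the roots of unity in $L$. For a finite Galois extension $L/Q$ with group $\Pi$, let $C_L$ be the id\`ele class group, and let $J$ be the product of the groups $L_w^\times$ for $w$ above $T$ and $\mathcal{O}_w^\times$ for all other places $w$. The $T$-units and the finite $T$-class group of $L$ fit into an exact sequence of $\Pi$-modules
\begin{equation}\label{eq:ideles}
1\to\units\to J\to C_L\to\Cl_T(L)\to 1 .
\end{equation}
For a prime $\ell$ and an abelian group $X$, put $X_\ell=X\otimes_\Z\Z_\ell$. This functor is exact and commutes with the Tate cohomology of finite groups. A $\Pi$-module $X$ is \emph{cohomologically trivial} if $\widehat H^q(S,X)=0$ for all subgroups $S\subset\Pi$ and all $q$. For a finite simple module $A$, we have $m_A(X)=\dim_{\End_\Pi(A)}\Hom_\Pi(X,A)$.

Besides the solvability of groups of odd order \cite{FT}, we quote the following facts.
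\begin{enumerate}
\item[(F1)] \emph{Schur--Zassenhaus} \cite[Theorem 2.3.15]{RZ}. In a profinite group, a normal subgroup whose order and index are coprime has a complement, and all complements are conjugate. Consequently, a surjection of $\Gamma$-groups of order prime to $|\Gamma|$ is surjective on the fixed points of each subgroup of $\Gamma$.

\item[(F2)] \emph{Class field theory} \cite{AT}, \cite[Chapters VI and VII]{CF}. The units of an unramified extension of local fields are cohomologically trivial. The $\Pi$-module $\Cl_T(L)$ is the Galois group of the largest unramified abelian extension of $L$ that is split completely above $T$. Cup product with the restriction of the fundamental class $u\in H^2(\Pi,C_L)$ is an isomorphism $\widehat H^{q}(S,\Z)\to\widehat H^{q+2}(S,C_L)$ for all $S\subset\Pi$ and all $q$ (Tate's theorem).

\item[(F3)] \emph{The unit theorem} \cite[II.18]{CF}. The group $\units$ is finitely generated, with torsion subgroup $\mu(L)$. The logarithm map identifies $\units\otimes\mathbb{R}$ with the sum-zero hyperplane in the real permutation module on the places of $L$ above $T$.

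\item[(F4)] \emph{Projective modules.} A finitely generated, torsion-free, cohomologically trivial $\Z_\ell[\Pi]$-module is projective (Nakayama and Rim; see \cite[IX.4--5]{Se2} and \cite[\S14.4]{Se3}). A finitely generated projective $\Z_\ell[\Pi]$-module $X$ is determined up to isomorphism by its character, that is, by the character of $X\otimes_{\Z_\ell}\mathbb{Q}_\ell$ (Swan; see \cite[\S16.1]{Se3}).
\end{enumerate}

Finally, let $K^\sharp/K$ correspond to the largest prime-to-$|\Gamma|$ quotient of $\GT$, and put $\cG=G(K^\sharp/Q)$. By (F1) we may fix a splitting $\cG=G(K^\sharp/K)\rtimes\Gamma$. By definition $\GT^{\cC}$ is $G(K^\sharp/K)^{\cC}$, and we abbreviate it to $G$. Say that a profinite group with a surjection onto $\Gamma$ has \emph{level $\cC$} if the kernel is pro-$\cC$ under the action of a complement. By (F1) the choice of complement does not matter. Quotients of groups with a surjection onto $\Gamma$ will always be taken by subgroups of its kernel, and level $\cC$ passes to such quotients. The definition of $G$ now reads:
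\begin{equation}\label{eq:maximal}
\text{every quotient map from $\cG$ onto a group of level $\cC$ factors through $G\rtimes\Gamma$.}
\end{equation}

\section{\texorpdfstring{Presentation of $\GT^{\cC}$}{Presentation of the pro-C completion}}\label{sec:presentation}

Throughout this section the groups in $\cC$ have order prime to $2|\mu(K)||\Gamma|$. We put $F=\cF_n^{\cC}$ and fix a $\Gamma$-equivariant surjection $F\to G$, with kernel $N$.

Let $\Phi=\Gamma^{(0)}*\dots*\Gamma^{(n)}$ be the discrete free product of $n+1$ copies of $\Gamma$. Set $x_0=1$ and send $\gamma\in\Gamma^{(i)}$ to $x_i^{-1}\gamma x_i=x_i^{-1}\gamma(x_i)\cdot\gamma\in\cF_n\rtimes\Gamma$. These elements generate $\cF_n\rtimes\Gamma$, so we obtain homomorphisms with dense image
\[
\Phi\to F\rtimes\Gamma\to G\rtimes\Gamma .
\]
To a finite quotient $\Pi=G(L/Q)=G(L/K)\rtimes\Gamma$ of $G\rtimes\Gamma$ and a prime $\ell\nmid|\mu(K)||\Gamma|$ we attach
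\[
\Lambda=\Z_\ell[\Pi],\qquad \Theta=\ker(\Phi\to\Pi),\qquad R=(\Theta^{\ab})_\ell .
\]
Conjugation makes $R$ a $\Lambda$-module. For a subgroup $S\subset\Gamma$ let $e_S=|S|^{-1}\sum_{s\in S}s$. The three kinds of relators in \eqref{eq:presentation} will correspond to the idempotents
\[
\epsilon_i=\begin{cases}
1-e_\Gamma & 1\le i\le n,\\
e_{\Gamma_{v_1}}-e_\Gamma & i=n+1,\\
e_{\Gamma_{v_{i-n}}} & n+2\le i\le n+|T|.
\end{cases}
\]
Let $P$ be the projective module $\bigoplus_{i=1}^{n+|T|}\Lambda\epsilon_i$. We begin with the arithmetic half of \eqref{eq:plan}.

\begin{lemma}\label{lem:units}
For some $k\ge0$ there is an exact sequence of $\Lambda$-modules
\begin{equation}\label{eq:tate}
0\to(\units)_\ell\to P\oplus\Lambda^k\to R\oplus\Lambda^k\to\Cl_T(L)_\ell\to0 .
\end{equation}
Hence $m_A(R)\le m_A(P)+m_A(\Cl_T(L))$ for every simple $\Lambda$-module $A$.
\end{lemma}

\begin{proof}
The images of the $\Gamma^{(i)}$ generate $\Pi$, and each is conjugate to $\Gamma$ by (F1). Thus $\Pi^{\ab}=\Gamma^{\ab}$. Every abelian subextension of $L/Q$ therefore lies in $K$, and in particular $\mu(L)=\mu(K)$. So $(\units)_\ell$ is torsion-free.

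The free product $\Phi$ acts on a tree whose vertices are the cosets $g\Gamma^{(i)}$, with an edge from $g\Gamma^{(0)}$ to $g\Gamma^{(i)}$ for each $g\in\Phi$ and $1\le i\le n$ \cite[I.4.4]{Se4}. Each $\Gamma^{(i)}$ injects into $\Pi$, so $\Theta$ acts freely. The quotient by $\Theta$ is a connected graph with first homology $\Theta^{\ab}$, and its chain complex gives an exact sequence
\begin{equation}\label{eq:graph}
0\to R\to\Lambda^n\to(\Lambda e_\Gamma)^{n+1}\to\Z_\ell\to0
\end{equation}
with projective middle terms.

Let $\xi\in H^2(\Pi,R)$ be the class of \eqref{eq:graph}. By dimension shifting, cup product with $\xi$ gives isomorphisms $\widehat H^q(S,\Z_\ell)\to\widehat H^{q+2}(S,R)$ for all $S\subset\Pi$. Also, every class in $H^2(\Pi,(C_L)_\ell)=\Ext^2_\Lambda(\Z_\ell,(C_L)_\ell)$ has the form $f_*\xi$ for a $\Lambda$-linear map $f\colon R\to(C_L)_\ell$. Choose $f$ with $f_*\xi=u$. Since $f_*(\xi\cup x)=u\cup x$, Tate's theorem shows that $f$ induces isomorphisms on the Tate cohomology of every subgroup of $\Pi$.

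The module $J_\ell$ is cohomologically trivial. For subgroups of $G(L/K)$, the cohomology of $J$ vanishes by Shapiro's lemma and (F2), because $L/K$ is unramified and has trivial decomposition groups above $T$. For any other $S\subset\Pi$, the subgroup $S\cap G(L/K)$ has index prime to $\ell$ in $S$, so restriction to it is injective on $\widehat H^q(S,J_\ell)$.

Now choose a map $\Lambda^k\to(C_L)_\ell$ whose composite to $\Cl_T(L)_\ell$ is onto. Adding it to $f$ and to the natural map from $J_\ell$, we get from \eqref{eq:ideles} a surjection
\[
R\oplus\Lambda^k\oplus J_\ell\to(C_L)_\ell .
\]
It induces isomorphisms on Tate cohomology, so its kernel $P'$ is cohomologically trivial. By \eqref{eq:ideles} again, the projection $P'\to R\oplus\Lambda^k$ has kernel $(\units)_\ell$ and cokernel $\Cl_T(L)_\ell$. Hence $P'$ is finitely generated and torsion-free, and it is projective by (F4).

It remains to find the character of $P'$. For $S\subset\Gamma$ let $\chi_S$ be the permutation character of $\Pi/S$, which is the character of $\Lambda e_S$, and let $\rho$ be the regular character. By \eqref{eq:graph}, the character of $R$ is $n\rho-(n+1)\chi_\Gamma+1$. For $v\in T$, some decomposition group of $v$ in $\Pi$ is a complement to $G(L/K)$ in $G(L/K)\rtimes\Gamma_v$, and so is conjugate to $\Gamma_v$. By (F3), the units have character $\sum_{v\in T}\chi_{\Gamma_v}-1$. The sum of these two characters is
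\[
n(\rho-\chi_\Gamma)+(\chi_{\Gamma_{v_1}}-\chi_\Gamma)+\sum_{j=2}^{|T|}\chi_{\Gamma_{v_j}},
\]
which is the character of $P$. As $\Cl_T(L)$ is finite, (F4) gives $P'\cong P\oplus\Lambda^k$. This proves \eqref{eq:tate}, and the inequality follows on applying the left exact functor $\Hom_\Lambda(-,A)$.
\end{proof}

By a \emph{module quotient} of $N$ we mean a finite abelian quotient $M=N/N_0$ with $N_0$ normal in $F\rtimes\Gamma$. Conjugation makes it a $G\rtimes\Gamma$-module, of order prime to $|\mu(K)||\Gamma|$. The other half of \eqref{eq:plan} says that such a quotient and the class group give independent quotients of $R$.

\begin{lemma}\label{lem:independent}
Let $M\cong A^m$ be a module quotient of $N$, where $m\ge1$ and $A$ is simple of exponent $\ell$. There is a finite quotient $\Pi=G(L/Q)$ of $G\rtimes\Gamma$, through which the action on $M$ factors, such that
\[
m+m_A(\Cl_T(L))\le m_A(R).
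\]
\end{lemma}

\begin{proof}
Write $M=N/N_0$. Choose an open subgroup $U\subset F$, normal in $F\rtimes\Gamma$, with $U\cap N\subset N_0$. Then $E=(F\rtimes\Gamma)/UN_0$ is a finite group of level $\cC$ in which the image of $N$ is $M$. We take $\Pi=E/M$. The fibre product $E\times_\Pi E\cong M\rtimes E$ has level $\cC$, and hence so does its quotient $A\rtimes\Pi$.

Put $c=m_A(\Cl_T(L))$. By (F2), a quotient $A^c$ of $\Cl_T(L)$ corresponds to an extension of $L$ inside $K^\sharp$ that is Galois over $Q$. Its group $W$ over $Q$ is a quotient of $\cG$, and an extension
\[
1\to A^c\to W\to\Pi\to1 .
\]
Applying (F1) to each free factor, lift $\Phi\to G\rtimes\Gamma$ to a homomorphism $\Phi\to\cG$. Let $\psi\colon\Phi\to W$ be the resulting map.

We claim first that $\psi$ is surjective. If not, then since $\psi(\Phi)$ maps onto $\Pi$, the group $\psi(\Phi)\cap A^c$ is a proper submodule of $A^c$. Let $B$ be a maximal submodule containing it. The image of $\Phi$ in $W/B$ is a complement to $A^c/B\cong A$. So $W/B\cong A\rtimes\Pi$ has level $\cC$, and $\cG\to W/B$ factors through $G\rtimes\Gamma$ by \eqref{eq:maximal}. But $\Phi$ has dense image in $G\rtimes\Gamma$, so it maps onto $W/B$, a contradiction.

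We claim next that $\ker\psi$ maps onto $M$ under the surjection $\Phi\to E$. Its image $M'$ is normal in $E$, and lies in $M$ because $\ker\psi\subset\Theta$. By the first claim, $\Phi\to E/M'$ factors through a surjection $W\to E/M'$. As $E/M'$ has level $\cC$, the composite $\cG\to W\to E/M'$ factors through $G\rtimes\Gamma$. We now have two continuous maps $F\rtimes\Gamma\to E/M'$, one through $E$ and one through $G\rtimes\Gamma$. They agree on the dense image of $\Phi$, so they are equal. The first sends $N$ onto $M/M'$ and the second kills $N$. Thus $M'=M$.

By the two claims, the maps $\Phi\to E$ and $\psi$ restrict to a surjection $\Theta\to M\times A^c$. It is compatible with conjugation by $\Phi$, so $R$ maps onto $A^{m+c}$.
\end{proof}

Only multiplicities enter the two lemmas, so we need not compare the map $R\to A^c$ just constructed with the map to the class group in \eqref{eq:tate}.

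\begin{corollary}\label{cor:generate}
Every semisimple module quotient $M$ of $N$ is generated, as a $G\rtimes\Gamma$-module, by elements $a_1,\dots,a_{n+|T|}$ with $a_i\in\epsilon_iM$.
\end{corollary}

\begin{proof}
A submodule of $M$ that projects onto every isotypic component is all of $M$. We may therefore treat the components separately and add the resulting tuples, so suppose that $M\cong A^m$ with $A$ simple and $m\ge 1$. For $\Pi$ as in Lemma~\ref{lem:independent}, the two lemmas give $m\le m_A(P)$. Hence there is a surjection $\bigoplus_i\Lambda\epsilon_i\to M$, and we let $a_i$ be the image of the generator $\epsilon_i$ of the $i$th summand.
\end{proof}

\begin{theorem}\label{thm:main}
Let $K/Q$, $T$ and the groups $\Gamma_v$ be as in Theorem~\ref{thm:intro}, and let $\cC$ be a set of $\Gamma$-groups of order prime to $2|\mu(K)||\Gamma|$. The kernel $N$ of any $\Gamma$-equivariant surjection $\cF_n^{\cC}\to\GT^{\cC}$ has the form
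\begin{equation}\label{eq:kernel}
[r_i^{-1}\gamma(r_i),\,r_j]_{1\le i\le n+1,\ n+2\le j\le n+|T|,\ \gamma\in\Gamma}
\end{equation}
for some tuple $r=(r_1,\dots,r_{n+|T|})$ in $\Omega=N^n\times N^{\Gamma_{v_1}}\times\dots\times N^{\Gamma_{v_{|T|}}}$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} implies Theorem~\ref{thm:intro}. The groups allowed there have odd order, since either $|\mu(K)|$ is even or the characteristic is $2$. A surjection $\cF_n^{\cC}\to\GT^{\cC}$ exists as soon as $n$ is at least the number of admissible generators. Theorem~\ref{thm:main} also allows the orders of groups in $\cC$ to be divisible by an odd characteristic. The condition on $|\Cl_T(Q)|$ serves in \cite{Wil} to ensure admissibility, and is not needed once a surjection is given.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $r\in\Omega$ let $N(r)\subset N$ be the subgroup \eqref{eq:kernel}. Let $\mathcal{M}$ be the set of maximal elements among the proper open subgroups of $N$ that are normal in $F\rtimes\Gamma$. If $N(r)\ne N$, then $N(r)$ lies in a member of $\mathcal{M}$. So we need a point common to all the sets
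\[
\Omega(N_0)=\{r\in\Omega: N(r)\not\subset N_0\},\qquad N_0\in\mathcal{M}.
\]
Membership in $\Omega(N_0)$ depends only on $r$ modulo $N_0$, so these sets are closed. Since $\Omega$ is compact, it suffices to treat finitely many $N_1,\dots,N_s\in\mathcal{M}$.

Each $N/N_t$ has odd order, so it is solvable, and by maximality it is a simple module quotient. Hence $M=N/(N_1\cap\dots\cap N_s)$ is a semisimple module quotient. Take generators $a_i\in\epsilon_iM$ as in Corollary~\ref{cor:generate}. The element $a_{n+j}$ is fixed by $\Gamma_{v_j}$, so by (F1) the tuple $(a_i)$ lifts to some $r\in\Omega$. The image of $N(r)$ in $M$ is a submodule that contains $a_j$ for $j\ge n+2$. For $i\le n+1$ we have $e_\Gamma a_i=0$, so the image also contains
\[
-\frac{1}{|\Gamma|}\sum_{\gamma\in\Gamma}(\gamma a_i-a_i)=a_i .
\]
Thus $N(r)$ maps onto $M$, and $r$ lies in $\Omega(N_1)\cap\dots\cap\Omega(N_s)$.
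\end{proof}

\end{document}
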